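# Weighted analytic regularity in polytopes of any dimension: variable coefficients, Navier–Stokes and Maxwell equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costabel, Dauge and Nicaise proved anisotropic weighted analytic regularity for homogeneous, constant-coefficient elliptic systems in three-dimensional polyhedra. We prove it in every dimension for coercive second-order systems with piecewise analytic coefficients, lower-order terms, and general boundary and transmission conditions. We also prove it in three-dimensional polyhedra for all weak solutions of the stationary Navier–Stokes equations and of the heterogeneous Maxwell equations. Finally, any weighted estimate of finite order for these solutions implies the corresponding analytic estimate, with an arbitrarily small loss in the weight.

## 1. Introduction

### 1.1. Previous results

Near an edge of a polyhedron, solutions of elliptic problems are singular across the edge but analytic along it. Weighted estimates expressing this underlie the exponential convergence of $hp$ finite elements [17].

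In polygons, such estimates are known for variable coefficients [2], for Stokes and Navier–Stokes flows [10, 11, 12], and for Maxwell's equations [6].

In three dimensions, the best result I know for elliptic systems is that of Costabel, Dauge and Nicaise [5, Theorems 6.14 and 7.8]. Their operators are homogeneous with constant coefficients. Their regularity shift assumes an a priori estimate along each edge, and their theorem on variational solutions is restricted to Dirichlet and Neumann conditions. Variable coefficients, other boundary conditions, transmission problems, and the Stokes and Maxwell systems are left for future work in [5, §8]. The Navier–Stokes problem in polyhedra is raised in [12].

Weighted regularity of *finite* order is known for polyhedra [13, 14] and, with isotropic weights, in all dimensions [3]. Analytic estimates are also known for the fractional Laplacian in three-dimensional polyhedra [8] and for Maxwell's equations with analytic interfaces [15]. To my knowledge, Theorems A–D below are new.

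### 1.2. Setting

Let $d\ge2$ and let $K\subset\mathbb R^d$ be the union of the $d$-simplices of a finite simplicial complex. Fix a partition of $K$ into *strata*. Each stratum $S$ is a connected union of open simplices, is open in its affine hull, and $\overline S\setminus S$ is a union of strata of lower dimension. For a polytope one takes its open faces. Interfaces, cracks and non-Lipschitz domains are allowed.

Strata of dimension $d$ are *cells*, and $\Omega$ is their union. Strata of dimension $d-1$ are *facets*. The union of the remaining strata is $\Sigma$. For a unit vector $v$ set
$$r(x)=\operatorname{dist}(x,\Sigma),\qquad \rho_v(x)=\operatorname{dist}\Big(x,\bigcup\{S\subset\Sigma:\ v\text{ is not parallel to }S\}\Big).$$
No unit vector is parallel to a vertex.

A *weight* $w$ is a finite product of real powers of distances to nonempty unions of strata in $\Sigma$. We write $L^p_w=\{U: wU\in L^p(\Omega)\}$. Functions may take complex vector or matrix values.

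**Definition.** A function $U\in C^\infty(\Omega)$ belongs to $\mathcal A^p_w$ if, for every finite list of unit vectors $v_1,\dots,v_n$, there is $C$ such that
$$\|w\rho^\alpha\partial^\alpha U\|_{L^p(\Omega)}\le C^{|\alpha|+1}\alpha!\qquad(\alpha\in\mathbb N^n),\tag{1}$$
where $\rho^\alpha=\prod_j\rho_{v_j}^{\alpha_j}$ and $\partial^\alpha=\prod_j\partial_{v_j}^{\alpha_j}$. Put $\mathcal A_w=\mathcal A^2_w$ and $\mathcal A^\infty=\mathcal A^\infty_1$. We call $U$ *tempered* if $U\in\mathcal A_w$ for some weight $w$.

For $d=3$, the $\mathcal A_w$ are exactly the anisotropic classes $\mathsf A_\beta$ of [5]; see §8. A function whose restriction to each cell extends analytically across the closure of that cell lies in $\mathcal A^\infty$, and in $\mathcal A_{r^{-\kappa}}$ for $\kappa<1$.

For each facet $F$ choose any subspace $W_F\subset\mathbb C^N\times\mathbb C^N$. Let
$$V=\{u\in H^1(\Omega;\mathbb C^N):\ (u^+,u^-)\in W_F\text{ a.e. on each facet }F\},$$
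where $u^\pm$ are the one-sided traces and $u=0$ outside $K$. This covers Dirichlet, Neumann, normal, tangential and transmission conditions in any combination. We write $Du=(u,\nabla u)$, and $V^*$ for the antidual of $V$.

### 1.3. Results

Let $A\in\mathcal A^\infty$ and $a(u,\phi)=\int_\Omega A\,Du\cdot\overline{D\phi}$. Assume Gårding's inequality: $\operatorname{Re}a(\phi,\phi)\ge c\|\phi\|_{H^1}^2-C\|\phi\|_{L^2}^2$ on $V$, with $c>0$. Consider solutions of
$$u\in V,\qquad a(u,\phi)=\int_\Omega f\cdot\bar\phi+g\cdot\nabla\bar\phi\quad(\phi\in V).\tag{2}$$

Call a weight $w$ *regular* if $\inf w>0$, if $\|\phi/(rw)\|_{L^2}\le C\|\phi\|_{H^1}$ on $V$, and if every solution of (2) with $g=0$ and $f\in L^2_{rw}$ has $Du\in L^2_w$. This is a first-order property.

**Theorem A (linear systems, any dimension).** Let $u$ solve (2).

(a) If $f\in\mathcal A_{r^{1-\kappa}}$ and $g\in\mathcal A_{r^{-\kappa}}$ for some $\kappa>0$, then $Du\in\mathcal A_{r^{-\varepsilon}}$ for some $\varepsilon>0$.

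(b) If $w$ is regular, $f\in\mathcal A_{rw}$ and $g\in\mathcal A_w$, then $Du\in\mathcal A_w$.

**Theorem B (transfer of weights).** If $U$ is tempered and $U\in L^2_w$, then $U\in\mathcal A_{r^\theta w}$ for every $\theta>0$.

Derivatives of tempered functions are tempered. So Theorem B applies to every derivative of the solutions in Theorems A, C and D, with no a priori estimate or spectral condition at the edges.

**Theorem C (Navier–Stokes).** Let $d=N=3$, $\nu>0$, and $f\in\mathcal A_{r^{1-\kappa}}$ for some $\kappa>0$. Suppose $(u,\pi)\in V\times L^2(\Omega)$ satisfies $\operatorname{div}u=0$ in $\Omega$ and
$$\int_\Omega 2\nu\,e(u):e(\bar\phi)+(u\cdot\nabla)u\cdot\bar\phi-\pi\operatorname{div}\bar\phi=\int_\Omega f\cdot\bar\phi\qquad(\phi\in V),$$
where $e(u)$ is the symmetric gradient. Then $(u,\nabla u,\pi)\in\mathcal A_{r^{-\varepsilon}}$ for some $\varepsilon>0$.

No smallness, uniqueness or nondegeneracy is assumed.

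**Theorem D (Maxwell).** Let $K=\overline G$, where $G\subset\mathbb R^3$ is a Lipschitz polyhedron and $\partial G$ is a union of strata. Let $\boldsymbol\epsilon,\boldsymbol\mu\in\mathcal A^\infty$ be real symmetric and uniformly positive definite. Let $\omega>0$ and $\mathbf j\in\mathcal A_{r^{-\kappa}}$ for some $\kappa>0$. If $\mathbf E\in H_0(\operatorname{curl};G)$ is a weak solution of
$$\operatorname{curl}\boldsymbol\mu^{-1}\operatorname{curl}\mathbf E-\omega^2\boldsymbol\epsilon\mathbf E=\mathbf j,$$
then $(\mathbf E,\operatorname{curl}\mathbf E)\in\mathcal A_{r^{-\varepsilon}}$ for some $\varepsilon>0$.

**Method.** We deform $K$ by bi-Lipschitz maps that preserve every stratum, and show that the pulled-back solution is holomorphic in the deformation parameters. This adapts the parameter trick of Angenent [1] and Escher–Prüss–Simonett [7]. The resulting estimates degenerate at facets. We remove this degeneracy by applying the Cauchy–Kovalevskaya theorem from a nearby hyperplane, as in Zerner's continuation theorem [19]. A two-constants inequality then improves the weight.

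## 2. Geometry and function classes

Let $\delta_v(x)$ be the distance from $x$ to the union of *all* strata, facets included, to which $v$ is not parallel. This union is closed and disjoint from $\Omega$. Define $\mathcal T^p_w$ by (1) with $\delta$ in place of $\rho$, and put $\mathcal T_w=\mathcal T_w^2$. Then $\mathcal A^p_w\subset\mathcal T^p_w$. By local Sobolev embedding, members of these classes are real analytic in $\Omega$.

We work with an arbitrary list $v_1,\dots,v_n$ and write $\rho_j,\delta_j$. After enlarging the list, we assume that it contains the coordinate vectors and an orthonormal tangent basis of each facet. Constants may depend on the list, but never on the point $x$.

**Lemma 1.** (i) $\rho_v\simeq r+\delta_v$ on $K$.

(ii) There is $c_0\in(0,\frac12]$ such that, for $x\in\Omega$, the ball $B=B(x,c_0r(x))$ meets at most one facet $F$. In that case $F\cap B$ is a full hyperplane section of $B$.

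*Proof.* Hoffman's error bound for linear inequalities gives, for finite unions $P,Q$ of compact convex polytopes,
$$\min\{1,\operatorname{dist}(x,P\cap Q)\}\le C\big(\operatorname{dist}(x,P)+\operatorname{dist}(x,Q)\big).$$

(i) Clearly $\rho_v\ge\max(r,\delta_v)$. If $\delta_v(x)<\rho_v(x)$, then $\delta_v(x)=\operatorname{dist}(x,F)$ for a facet $F$ not parallel to $v$. No stratum in $\overline F\cap\Sigma$ is parallel to $v$. Apply the bound to $\overline F$ and $\Sigma$.

(ii) Distinct facets satisfy $\overline F\cap\overline{F'}\subset\Sigma$, so $r\le C(\operatorname{dist}(\cdot,F)+\operatorname{dist}(\cdot,F'))$. The last assertion holds because $B$ misses $\overline F\setminus F$. ∎

In particular, for each $x\in\Omega$ there are orthonormal coordinates $y$ such that
$$x+r(x)y\in\Omega\qquad\text{for }|y|<c_0,\ y_d\ge0.\tag{3}$$

On $B(x,r(x)/2)$, the functions $r$, $\rho_j$ and any weight $w$ are comparable to their values at $x$. For $h\ge0$, Fubini's theorem therefore gives
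$$\int_\Omega w^2\operatorname{Av}h\le C\int_\Omega w^2h,\qquad\text{where }\operatorname{Av}h(x)=r(x)^{-d}\int_{\Omega\cap B(x,r(x)/2)}h.\tag{4}$$

### 2.1. Deformations

Let $\eta_j\simeq\delta_j$ be a regularized distance [18, Ch. VI]. It is Lipschitz on $\mathbb R^d$ and smooth where positive. Set
$$\Phi_t(x)=x+\sum_{j=1}^n t_j\eta_j(x)v_j .$$
Choose $t_0>0$ so that $\Phi_t-\mathrm{id}$ is $\frac12$-Lipschitz for real $|t|\le t_0$. Then $\Phi_t$ is a bi-Lipschitz homeomorphism of $\mathbb R^d$.

**Lemma 2.** For real $|t|\le t_0$, we have $\Phi_t(S)=S$ for every stratum $S$. Moreover $w\circ\Phi_t\simeq w$ for every weight, and $u\mapsto u\circ\Phi_t$ maps $V$ onto $V$.

*Proof.* By induction on dimension, assume that all these maps send $\overline S\setminus S$ onto itself. If $x\in S$ and $\eta_j(x)\ne0$, then $v_j$ is parallel to $S$. So the path $\Phi_{st}(x)$, $0\le s\le1$, lies in the affine hull of $S$. By injectivity it avoids $\overline S\setminus S$, hence it stays in $S$.

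The set $\Phi_t(S)=\Phi_t(\overline S)\cap S$ is closed in $S$, and it is open by invariance of domain. Thus it equals $S$.

Distances to unions of strata therefore change by at most a factor $2$. The isotopy $\Phi_{st}$ preserves each side of each facet, so the trace constraints are preserved. ∎

Define the majorant
$$N_\tau U=\sum_\alpha \tau^{|\alpha|}\eta^\alpha|\partial^\alpha U|/\alpha!.$$
If $U\in\mathcal T^p_w$, then $N_\tau U\in L^p_w$ for small $\tau>0$.

**Lemma 3.** A function $U\in L^p_w$ lies in $\mathcal T^p_w$ if and only if, for every list, $t\mapsto U\circ\Phi_t$ extends holomorphically near $0\in\mathbb C^n$ with values in $L^p_w$.

*Proof.* If $U\in\mathcal T^p_w$, the series $\sum t^\alpha\eta^\alpha\partial^\alpha U/\alpha!$ converges absolutely for small $t$, both in $L^p_w$ and almost everywhere. It is the Taylor series of $t\mapsto U(\Phi_t(x))$, which is real analytic on $|t|<t_0$ by Lemma 2. So its sum is $U\circ\Phi_t$.

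Conversely, $\Phi_t$ is a smooth family of diffeomorphisms of $\Omega$ and is affine in $t$. Hence $\partial_t^\alpha(U\circ\Phi_t)|_{t=0}=\eta^\alpha\partial^\alpha U$ in $\mathcal D'(\Omega)$. Cauchy's inequalities give the required bounds, and these imply smoothness. ∎

### 2.2. Charts

For $x\in\Omega$ let $I(x)=\{j:\delta_j(x)\ge r(x)\}$ and
$$\chi_x(y,s)=x+r(x)y+\sum_{j\in I(x)}s_j\rho_j(x)v_j,\qquad (y,s)\in\mathbb R^d\times\mathbb R^{I(x)}.$$
By Lemma 1(i), $\rho_j(x)\simeq r(x)$ for $j\notin I(x)$, while
$$\eta_j(z)\simeq\rho_j(x)\qquad\text{for }j\in I(x),\ |z-x|\le r(x)/2.\tag{5}$$
For $z=x+r(x)y$ with $|y|\le\frac12$ we have
$$\chi_x(y,s)=\Phi_t(z),\qquad t_j=s_j\rho_j(x)/\eta_j(z)\ \ (j\in I(x)),\quad t_j=0\ \ (j\notin I(x)).\tag{6}$$
So if $z\in\Omega$, then $\chi_x(y,s)\in\Omega$ for all $|s|$ below a fixed constant.

For real analytic $U$, let $M_\tau U(x)$ be the supremum of the modulus of the holomorphic extension of the germ $U\circ\chi_x$ to the complex ball $|(y,s)|<\tau$. It is $+\infty$ if there is no such extension.

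**Lemma 4.** A real analytic $U$ lies in $\mathcal A^p_w$ if and only if, for every list, some $M_\tau U$ is dominated by a function in $L^p_w$. Moreover
$$\partial_i\mathcal A^p_w\subset\mathcal A^p_{rw},\qquad \mathcal A^\infty_{w'}\cdot\mathcal A^p_w\subset\mathcal A^p_{w'w},\qquad \mathcal A_w\subset\mathcal A^\infty_{r^{d/2}w},$$
and a matrix in $\mathcal A^\infty$ with bounded inverse has its inverse in $\mathcal A^\infty$.

*Proof.* The linear maps $\xi\mapsto\sum_j\xi_j\rho_j(x)v_j$ and $(y,s)\mapsto\chi_x(y,s)-x$ factor through each other by uniformly bounded linear maps. One direction uses $r\le\rho_j$ for the coordinate vectors. The other uses $\rho_j\simeq r$ for $j\notin I(x)$.

The Taylor coefficients of $U(x+\sum\xi_j\rho_j(x)v_j)$ are $\rho^\alpha\partial^\alpha U(x)/\alpha!$. Summing this series, or applying Cauchy's inequalities, proves the criterion. The assertions on products and inverses follow from it, after decreasing $\tau$ for inverses.

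The assertion on derivatives follows from $r\le\rho_j$. For the last inclusion, apply the scaled Sobolev embedding $H^d\subset C^0$ to $\partial^\alpha U$ on the half-ball (3). ∎

## 3. Proof of Theorem B

We need a form of the classical two-constants inequality. Fix $k$, $\tau>0$, $\theta\in(0,1)$ and $0<\sigma\le\tau/(2\sqrt k)$. There are $\tau',C>0$ such that every holomorphic $h$ on $\{z\in\mathbb C^k:|z|<\tau\}$ with $|h|\le M$ satisfies
$$\sup_{|z|<\tau'}|h|\le CM^\theta m^{1-\theta},\qquad m=\|h\|_{L^2([0,\sigma]^k)}.\tag{7}$$

To see this, let $P_\ell$ be the Taylor polynomial of degree less than $\ell$. Then $|h-P_\ell|\le2^{1-\ell}M$ on $|z|\le\tau/2$. Expand $P_\ell$ in tensor Legendre polynomials on the cube. For any $b>1$, the $j$-th Legendre polynomial is bounded by $b^j$ on a complex neighbourhood of $[-1,1]$ independent of $j$. Hence, for small $\tau'$,
$$\sup_{|z|<\tau'}|P_\ell|\le C2^{\theta\ell}\|P_\ell\|_{L^2([0,\sigma]^k)}.$$
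Thus $|h|\le C2^{\theta\ell}(m+2^{-\ell}M)$ on that ball. Choosing $2^\ell\simeq M/m$ proves (7).

Now let $U$ be as in Theorem B. Every weight lies between constant multiples of two powers of $r$. So $U\in\mathcal A_{r^Lw}$ for some $L>0$. Put
$$\Gamma(z)=\sum_{I\subset\{1,\dots,n\}}\int_{t\in\mathbb R^I,\ |t|<t_0}|U(\Phi_t(z))|^2\,dt,$$
where the term $I=\emptyset$ is $|U(z)|^2$. By Lemma 2, $\int w^2\Gamma\le C\|wU\|_{L^2}^2<\infty$.

Apply (7) to $h=U\circ\chi_x$ in the coordinates (3). For a small fixed $\sigma$, the map $\chi_x$ sends the real cube into $\Omega$. So the holomorphic extension agrees with $U\circ\chi_x$ on the cube. For each $y$, change variables from $s$ to $t$ by (6). In view of (5), this gives $m^2\le C\operatorname{Av}\Gamma(x)$. Therefore
$$r^{L\theta}w\,M_{\tau'}U\le C\,(r^Lw\,M_\tau U)^\theta\,(w^2\operatorname{Av}\Gamma)^{(1-\theta)/2}.$$
By Hölder's inequality, (4) and Lemma 4, $U\in\mathcal A_{r^{L\theta}w}$. Since $\theta$ is arbitrary, the theorem follows. ∎

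**Corollary 5.** A tempered $U$ lies in $\mathcal A_{r^{-\varepsilon}}$ for some $\varepsilon>0$ if and only if $U\in L^p$ for some $p>2$.

*Proof.* We have $r^{-b}\in L^1$ for $b<2$. So $U\in L^p$ implies $r^{-2\varepsilon}U\in L^2$ for small $\varepsilon$, and Theorem B applies. Conversely, Lemma 4 gives $|U|\le Cr^{-d/2}$, so $|U|^p\le Cr^{-(p-2)d/2}|U|^2$. ∎

## 4. Holomorphic dependence on the deformation

An operator is called *semi-Fredholm* here if it has finite-dimensional kernel and closed range.

Call a closed subspace $\mathcal H\subset L^2$ *invariant* if, for every list and all small real $t$, a map
$$U\mapsto Z_t=R_t\,(U\circ\Phi_t)$$
sends $\mathcal H$ onto itself. Here $R_0=I$, and the entries of the matrix $R_t$ are real polynomials in the entries of the Jacobian $\Phi_t'$. The space $DV$ is invariant by Lemma 2 and the chain rule: $R_t$ fixes the first component and acts by $(\Phi_t')^T$ on gradients.

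If $U\in\mathcal H$ and $\int(AU-H)\cdot\overline W=0$ for all $W\in\mathcal H$, a change of variables gives
$$\int(A_tZ_t-H_t)\cdot\overline W=0\qquad(W\in\mathcal H),\tag{8}$$
where
$$A_t=\det\Phi_t'\;R_t^{-T}(A\circ\Phi_t)R_t^{-1},\qquad H_t=\det\Phi_t'\;R_t^{-T}(H\circ\Phi_t).$$
For $A\in\mathcal A^\infty$, Lemma 3 shows that $A_t$ is holomorphic near $t=0$ with values in $L^\infty$.

**Lemma 6.** Let $\mathcal H$ be invariant, $\inf w>0$, and $U\in X=\mathcal H\cap L^2_w$. Suppose that for every list there is a holomorphic map $\mathcal G$, from a neighbourhood of $(0,U)$ in $\mathbb C^n\times X$ to a Hilbert space, such that

- $\mathcal G(t,Z_t)=0$ for small real $t$;
- $\partial_Z\mathcal G(0,U)$ is semi-Fredholm.

Then $t\mapsto Z_t\in X$ extends holomorphically near $0$, and $U\in\mathcal T_w$.

*Proof.* Polynomials are dense in $L^2$. Choose finitely many vector polynomials $q_i$ such that the functionals $Z\mapsto\int Z\cdot q_i$ separate the points of $\ker\partial_Z\mathcal G(0,U)$. Set
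$$\ell_i(t,Z)=\int_\Omega\det\Phi_t'\;(R_t^{-1}Z)\cdot(q_i\circ\Phi_t)-\int_\Omega U\cdot q_i.$$
These functions are holomorphic, and $\ell_i(t,Z_t)=0$ for real $t$ by a change of variables.

The $Z$-derivative of $(\mathcal G,\ell)$ at $(0,U)$ is injective with closed range. It therefore has a bounded left inverse $\mathcal L$. By the holomorphic implicit function theorem, the equation $\mathcal L(\mathcal G,\ell)(t,Z)=0$ has a unique solution near $U$, and it is holomorphic in $t$.

For real $t$, the function $Z_t$ solves this equation. Also $Z_t\to U$ in $L^2_w$ as $t\to0$, by Lemma 2 and the density of $C_c(\Omega)$. Hence $Z_t$ is that solution. Apply Lemma 3 to $U\circ\Phi_t=R_t^{-1}Z_t$. ∎

## 5. Continuation across facets

**Lemma 7.** Given $\sigma,\Lambda>0$ and the dimensions, there are $\sigma'\in(0,\sigma)$ and $\Lambda'$ with the following property. Let $Z(\zeta,h)$ be real analytic for real $|\zeta|<\sigma$, $0<h<\sigma$, and solve
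$$\partial_hZ=\sum_iB_i(\zeta,h)\partial_{\zeta_i}Z+P(\zeta,h,Z),\tag{9}$$
where $P$ is a polynomial of degree at most two in $Z$. Assume that

- the $B_i$ and the coefficients of $P$ are holomorphic and bounded by $\Lambda$ for complex $|\zeta|,|h|<\sigma$;
- for almost every $h$, $Z(\cdot,h)$ extends holomorphically to $|\zeta|<\sigma$ with a bound $b(h)$, and $\int_0^\sigma b^2\le\Lambda$.

Then $Z$ extends holomorphically to $|\zeta|,|h|<\sigma'$, with bound $\Lambda'$.

*Proof.* For almost every $h$, the right side of (9) extends holomorphically to $|\zeta|<\sigma/2$ with bound $C(1+b(h)^2)$. Integrate (9) from a level $h_1$ with $b(h_1)^2\le\Lambda/\sigma$. This shows that *every* $Z(\cdot,h)$ extends to $|\zeta|<\sigma/2$, with a bound depending only on $\sigma,\Lambda$ and the dimensions.

In the Cauchy–Kovalevskaya theorem, the radius of existence and the bound of the solution depend only on the radii and bounds of the coefficients and Cauchy data. Apply it with data $Z(\cdot,h_0)$, where $0<h_0\le\sigma/2$. We obtain a holomorphic solution on $|\zeta|,|h-h_0|<2\sigma'$, bounded by $\Lambda'$, with $\sigma'\le\sigma/4$ and $\Lambda'$ independent of $h_0$.

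This solution has the same Taylor series as $Z$ at $(0,h_0)$, so it continues $Z$. Take $h_0=\sigma'$. ∎

**Proposition 8.** Let $U\in\mathcal T_w$. Suppose that in each orthonormal coordinate system $U$ satisfies in $\Omega$ an equation
$$\partial_dU=\sum_{i=1}^{d-1}B_i\partial_iU+B_0U+H,\tag{10}$$
with $B_1,\dots,B_{d-1}\in\mathcal A^\infty$, $B_0\in\mathcal A^\infty_r$ and $H\in\mathcal A_{rw}$. Then $U\in\mathcal A_w$.

*Proof.* We use one coordinate system for each side of each facet, so only finitely many. Choose $\tau$ so that $N_\tau U\in L^2_w$ and the criterion of Lemma 4 holds with this $\tau$ for all the $B_i$ and $H$. We then choose a small $\sigma<c_0/4$, and finally $\lambda\le\sigma/2$.

If $x$ has distance at least $\lambda r(x)$ from all facets, then $\delta_j(x)\ge\lambda r(x)$ for all $j$. So $\eta_j(x)\simeq\rho_j(x)$, and $M_{\tau'}U(x)\le N_\tau U(x)$ for a suitable $\tau'=\tau'(\lambda)$.

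Otherwise $\operatorname{dist}(x,F)=h_xr(x)$ with $h_x<\lambda$ for some facet $F$. Take $y_d$ normal to $F$ and pointing towards $x$. Write $y=(y',h-h_x)$, $\zeta=(y',s)$ and
$$Z(\zeta,h)=U(\chi_x(y,s)).$$
By Lemma 1(ii) and (6), $Z$ is real analytic for $|\zeta|<\sigma$, $0<h<\sigma$.

Consider $z=x+r(x)y$ with $|y'|<\sigma$ and $0<h<\sigma$. For $v_j$ parallel to $F$, Lemma 1(ii) gives $\eta_j(z)\ge c\,r(x)$. Together with (5), this shows that the series defining $N_\tau U(z)$ continues $Z(\cdot,h)$ to a complex ball of radius $c\tau$ about $(y',0)$, with bound $N_\tau U(z)$. If $2\sigma<c\tau$, that ball contains $|\zeta|<\sigma$. Averaging over $y'$, we obtain a bound $b(h)$ with
$$\int_0^\sigma b^2\le C\operatorname{Av}\big((N_\tau U)^2\big)(x).\tag{11}$$

Equation (10) becomes (9), with coefficients $B_i\circ\chi_x$ and
$$P=r(x)\big((B_0\circ\chi_x)Z+H\circ\chi_x\big).$$
Put
$$m(x)=\big[\operatorname{Av}\big((N_\tau U)^2\big)(x)\big]^{1/2}+r(x)M_\tau H(x).$$
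By (4), $m$ is dominated by a function in $L^2_w$. If $m(x)=0$, then $Z=0$. If $0<m(x)<\infty$, then $Z/m(x)$ satisfies the hypotheses of Lemma 7, with $\Lambda$ independent of $x$ and $\lambda$.

Now take $\lambda=\sigma'/2$. The extension covers the ball of radius $\sigma'/2$ about $(0,h_x)$. Hence $M_{\sigma'/2}U(x)\le\Lambda'm(x)$, and Lemma 4 concludes the proof. ∎

## 6. Higher integrability

For $0<\kappa\le\frac12$ and $1/q=1/2+\kappa/d$, we have
$$\|r^{\kappa-1}\phi\|_{L^2}\le C\kappa^{-1}\|\phi\|_{W^{1,q}(\Omega)}.\tag{12}$$
Indeed, extend $\phi$ from each simplex to $\mathbb R^d$. The set $\Sigma$ lies in finitely many affine subspaces of codimension two. So the Hardy and Sobolev inequalities bound both $\|\phi/r\|_{L^q}$ and $\|\phi\|_{L^{dq/(d-q)}}$ by $C(2-q)^{-1}\|\phi\|_{W^{1,q}}$. Now apply Hölder's inequality to $|\phi/r|^{1-\kappa}|\phi|^\kappa$.

The next lemma is an estimate of Meyers type [16].

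**Lemma 9.** Let $\mathcal H=DV$ or $DV\times L^2$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $\mathcal H$. Let $A\in L^\infty$ be such that $\Pi A|_{\mathcal H}$ is semi-Fredholm. Suppose that $U\in\mathcal H$ satisfies, for some $q\in(1,2)$,
$$\Big|\int AU\cdot\overline W\Big|\le C\|W\|_{L^q}\qquad(W\in\mathcal H).$$
Then $U\in L^p$ for some $p>2$.

*Proof. Step 1: $\Pi$ is bounded on $L^{p_0}$ for some $p_0>2$.* It suffices to treat $\mathcal H=DV$. Let $\Pi H=Du$, so that $\int Du\cdot\overline{D\phi}=\int H\cdot\overline{D\phi}$ on $V$. Extend $u$, $\nabla u$ and $H$ by zero, and write $\langle\cdot\rangle_B$ for the mean over a ball $B$ of radius $s\le1$. Put $q_0=2d/(d+2)$ and $\Theta=\langle|\nabla u|^{q_0}\rangle_{3B}^{1/q_0}$.

View $V$ as the space of functions that are $H^1$ on each $d$-simplex $T$ and satisfy a linear trace constraint on each $(d-1)$-simplex. Inside a cell the constraint is continuity.

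If $T$ meets $2B$, the convex set $T\cap3B$ contains a ball of radius $cs$. Likewise, a $(d-1)$-simplex meeting $2B$ has area at least $cs^{d-1}$ in $3B$. Let $m_T$ be the mean of $u$ on $T\cap3B$. By the trace and Poincaré inequalities, the constants $m_T$ satisfy the constraints on all $(d-1)$-simplices meeting $2B$, up to an error $Cs\Theta$.

Only finitely many linear systems of constraints can occur. So there are constants $k_T$ satisfying those constraints exactly, with $|k_T-m_T|\le Cs\Theta$. For the piecewise constant function $k=(k_T)$, the Sobolev–Poincaré inequality gives $\langle|u-k|^2\rangle_{2B}\le Cs^2\Theta^2$.

Take $\psi\in C_c^\infty(2B)$ with $0\le\psi\le1$, $\psi=1$ on $B$ and $|\nabla\psi|\le C/s$. Testing with $\psi^2(u-k)\in V$ yields
$$\langle|\nabla u|^2\rangle_B\le C\langle|\nabla u|^{q_0}\rangle_{3B}^{2/q_0}+C\langle|u|^2+|H|^2\rangle_{3B}.$$
By the Gehring–Giaquinta–Modica lemma [9, Ch. V], such a reverse Hölder inequality implies $\nabla u\in L^{p_0}$ whenever $u,H\in L^{p_0}$, provided $p_0-2>0$ is small in terms of $C$ and $d$. Sobolev embedding gives $u\in L^{p_0}$. The closed graph theorem finishes this step.

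*Step 2.* By Hahn–Banach, $\Pi AU=\Pi H$ for some $H\in L^{q/(q-1)}$. Put $L=\Pi A\Pi+I-\Pi$. Let $P$ be the orthogonal projection onto polynomials of a degree so high that $P$ is injective on $\ker L$.

Then $Q=L^*L+P$ is positive and invertible on $L^2$, and bounded on $L^{p_0}$. For small $\lambda>0$, the operator $I-\lambda Q$ has norm less than one on $L^2$. By Riesz–Thorin interpolation, the same holds on $L^p$ for $p>2$ close to $2$. Since $QU=L^*\Pi H+PU\in L^p$, the Neumann series gives $U\in L^p$. ∎

## 7. Proofs of Theorems A, C and D

We may assume $\kappa\le\frac12$. By (12), $L^2_{r^{1-\kappa}}$ embeds continuously in $V^*$. The Sobolev and Rellich embeddings hold for $V$, simplex by simplex.

### 7.1. Theorem A

Set $(w_0,w_1)=(r^{1-\kappa},1)$ in case (a), and $(w_0,w_1)=(rw,w)$ in case (b). Let $X=DV\cap L^2_{w_1}$. Let $Y\subset V^*$ be the space of right sides of (2) with $(f,g)\in L^2_{w_0}\times L^2_{w_1}$, with the quotient Hilbert norm.

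*Step 1: every solution with right side in $Y$ has $Du\in X$.* This is trivial in case (a). In case (b) we must remove $g$.

The space $V'=\{\phi\in V:\phi/r\in L^2\}$ is dense in $V$. Indeed, by (12), $r^\kappa\phi$ lies in $V'$ and stays bounded in $V$ as $\kappa\to0$, so it converges weakly to $\phi$.

For large $\Lambda$, the Lax–Milgram lemma gives $z\in V'$ with
$$a(z,\phi)+\Lambda\int r^{-2}z\cdot\bar\phi=\int g\cdot\nabla\bar\phi\qquad(\phi\in V').$$
Let $\psi=\min(w,k)$. Then $|\nabla\psi|\le C\psi/r$ uniformly in $k$, and
$$|a(z,\psi^2z)-a(\psi z,\psi z)|\le C\|\psi z/r\|_{L^2}\big(\|\psi z\|_{H^1}+\|\psi z/r\|_{L^2}\big).$$
Test with $\phi=\psi^2z$. If $\Lambda$ is large, independently of $k$, Gårding's inequality gives
$$\|\psi z\|_{H^1}+\|\psi z/r\|_{L^2}\le C\|wg\|_{L^2}.$$
Letting $k\to\infty$, we get $Dz\in L^2_w$ and $r^{-2}z\in L^2_{rw}$. By density, $u-z$ solves (2) with data $(f+\Lambda r^{-2}z,0)$. Since $w$ is regular, $Du\in L^2_w$.

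*Step 2: $Du\in\mathcal T_{w_1}$.* By Gårding's inequality, $a$ defines a Fredholm operator $V\to V^*$. Since $w_0\le Cw_1$, it restricts to a bounded operator $X\to Y$. By Step 1, the range of the restriction is the intersection of $Y$ with the original closed range. So the restriction is semi-Fredholm.

Put $H=(f,g)$. By Lemma 3, $H_t$ is holomorphic in $L^2_{w_0}\times L^2_{w_1}$. Let $\mathcal G(t,Z)\in Y$ be the functional represented by $A_tZ-H_t$. By (8), Lemma 6 applies.

*Step 3: $Du\in\mathcal A_{w_1}$.* Gårding's inequality on $C_c^\infty(\Omega)$ implies the uniform Legendre–Hadamard condition. So, in any orthonormal coordinates, the matrix multiplying $\partial_d^2u$ in the differential equation has a bounded inverse.

Write $U=Du=(u,U_1,\dots,U_d)$. Then $\partial_du=U_d$ and $\partial_dU_i=\partial_iU_d$ for $i<d$. Solving the differential equation for $\partial_dU_d$ completes a system (10). By Lemma 4, its zero-order coefficients, built from $A$ and $\nabla A$, lie in $\mathcal A^\infty_r$. Its source, built from $f-\operatorname{div}g$, lies in $\mathcal A_{rw_1}$. Proposition 8 applies. This proves (b).

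*Step 4.* In case (a), (12) and Corollary 5 bound the right side of (2) by $C\|D\phi\|_{L^q}$ for some $q<2$. Lemma 9 gives $Du\in L^p$ with $p>2$, and Corollary 5 concludes the proof. ∎

### 7.2. Theorem C

The space $\mathcal H=DV\times L^2$ is invariant, with the pressure transforming as a scalar. Put $U=(Du,\pi)$. The Stokes form
$$\int2\nu\,e(u):e(\bar\phi)-\pi\operatorname{div}\bar\phi+(\operatorname{div}u)\,\bar\vartheta$$
equals $\int AU\cdot\overline W$ for a constant matrix $A$, where $W=(D\phi,\vartheta)$. Let $\mathcal S:\mathcal H\to\mathcal H^*$ be the associated operator.

*Step 1: $\mathcal S$ is semi-Fredholm.* Apply the Nečas and Korn inequalities on each simplex $T$, noting that $H^1_0(T)^3\subset V$. For any $U\in\mathcal H$ they give
$$\|\pi\|_{L^2}\le C\Big(\|u\|_{H^1}+\|\mathcal SU\|+\sum_T\Big|\int_T\pi\Big|\Big),\qquad \|u\|_{H^1}^2\le C\big(\|u\|_{L^2}^2+\|\mathcal SU\|\,\|U\|\big).$$
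Hence $\|U\|\le C(\|\mathcal SU\|+\|u\|_{L^2}+\sum_T|\int_T\pi|)$. The last two terms are compact, which proves the claim.

*Step 2: deformation.* Write $\mathcal N(U)=(u\cdot\nabla)u$ and $H=(f,0,0)$. Define $\mathcal G(t,Z)\in\mathcal H^*$ as the functional
$$W\mapsto\int(A_tZ-H_t)\cdot\overline W+\int\det\Phi_t'\;\mathcal N(R_t^{-1}Z)\cdot\bar\phi .$$
Then $\mathcal G(t,Z_t)=0$ for small real $t$.

Since $V\subset L^6$, the map $(t,Z)\mapsto\det\Phi_t'\,\mathcal N(R_t^{-1}Z)$ is holomorphic into $L^{3/2}$. This space embeds compactly in $V^*$. Thus $\partial_Z\mathcal G(0,U)$ is a compact perturbation of $\mathcal S$, and is semi-Fredholm.

Lemma 6 gives $U\in\mathcal T_1$. It also shows that $u\circ\Phi_t$ is holomorphic in $V\subset L^6$. So $u\in\mathcal T^6_1$ by Lemma 3.

*Step 3: facets.* Put $G_i^k=\partial_iu^k$. In any orthonormal coordinates, with $i,k\in\{1,2\}$, the equations give
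$$\partial_3u=G_3,\qquad\partial_3G_i=\partial_iG_3,\qquad\partial_3G_3^3=-\sum_i\partial_iG_3^i,$$
$$\nu\,\partial_3G_3^k=-\nu\sum_i\partial_iG_i^k+\partial_k\pi+\mathcal N^k-f^k,$$
$$\partial_3\pi=\nu\sum_i\partial_i(G_i^3-G_3^i)-\mathcal N^3+f^3.$$
Follow the proof of Proposition 8, but near a facet use
$$Z=(ru,\ r^2\nabla u,\ r^2\pi)\circ\chi_x,\qquad r=r(x).$$
By scaling, $Z$ satisfies the same system with force $r^3f\circ\chi_x$. This system has the form (9). The force is uniformly bounded on a fixed complex ball, because $f\in\mathcal A_r\subset\mathcal A^\infty_{r^{5/2}}$.

Estimate (11), applied to each component, and Hölder's inequality give
$$\int_0^\sigma b^2\le Cr\big(\|N_\tau u\|_{L^6}^2+\|N_\tau\nabla u\|_{L^2}^2+\|N_\tau\pi\|_{L^2}^2\big)\le C.$$
So Lemma 7 applies to $Z$ itself, uniformly in $x$. It gives $M_{\tau'}U\le Cr^{-2}$ near facets. Elsewhere $M_{\tau'}U\le N_\tau U$, as before. Hence $U\in\mathcal A_{r^2}$, and $U$ is tempered.

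*Step 4.* We have $\mathcal N(U)\in L^{3/2}$ and $W^{1,3/2}\subset L^3$. Together with (12), this gives $|\int(f-\mathcal N(U))\cdot\bar\phi|\le C\|D\phi\|_{L^q}$ for some $q<2$. Lemma 9 and Corollary 5 conclude the proof. ∎

Omitting $\mathcal N$ proves the same statement for the Stokes system.

### 7.3. Theorem D

We use two standard facts on bounded Lipschitz domains [4].

- The Maxwell operator is Fredholm from $H_0(\operatorname{curl})$ to its antidual.
- One has $H_0(\operatorname{curl})\subset (H^1)^3+\nabla H^1_0$ and $H(\operatorname{curl})=(H^1)^3+\nabla H^1$.

The space $\mathcal H=\{(\mathbf E,\operatorname{curl}\mathbf E):\mathbf E\in H_0(\operatorname{curl})\}$ is invariant under the Piola transformation $R_t=\operatorname{diag}((\Phi_t')^T,\operatorname{adj}\Phi_t')$. Apply Lemma 6 to (8), with $A=\operatorname{diag}(-\omega^2\boldsymbol\epsilon,\boldsymbol\mu^{-1})$ and $H=(\mathbf j,0)$. It follows that $\mathbf E$ and $\mathbf H=\boldsymbol\mu^{-1}\operatorname{curl}\mathbf E$ lie in $\mathcal T_1$.

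These fields satisfy
$$\operatorname{curl}\mathbf E=\boldsymbol\mu\mathbf H,\quad \operatorname{curl}\mathbf H=\omega^2\boldsymbol\epsilon\mathbf E+\mathbf j,\quad \operatorname{div}(\boldsymbol\mu\mathbf H)=0,\quad \operatorname{div}(\omega^2\boldsymbol\epsilon\mathbf E+\mathbf j)=0.$$
The curl equations determine $\partial_3$ of the first two components of each field. Since $\boldsymbol\epsilon_{33},\boldsymbol\mu_{33}\ge c>0$, the divergence equations then determine $\partial_3$ of the third components. This is a system (10) with source in $\mathcal A_r$. So $\mathbf E,\mathbf H\in\mathcal A_1$ by Proposition 8.

Write $\mathbf E=z+\nabla\varphi$ and $\mathbf H=z'+\nabla\varphi'$, with $z,z'\in (H^1)^3\subset L^6$, $\varphi\in H^1_0(G)$ and $\varphi'\in H^1(G)$. Then
$$\int\boldsymbol\epsilon\nabla\varphi\cdot\nabla\bar\psi=-\int(\boldsymbol\epsilon z+\omega^{-2}\mathbf j)\cdot\nabla\bar\psi\qquad(\psi\in H^1_0(G)),$$
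$$\int\boldsymbol\mu\nabla\varphi'\cdot\nabla\bar\psi=-\int\boldsymbol\mu z'\cdot\nabla\bar\psi\qquad(\psi\in H^1(G)).$$
Both test spaces are of the form $V$, and $\mathbf j\in L^p$ for some $p>2$ by Corollary 5. Lemma 9 gives $\mathbf E,\mathbf H\in L^p$ for some $p>2$. Corollary 5 concludes the proof. ∎

## 8. Comparison with the three-dimensional theorem

Let $\Omega\subset\mathbb R^3$ be a polyhedron as in [5], stratified by its faces, edges and corners. We write formulas in the neighbourhood of a corner $c$ and an adjacent edge $e$. In the other neighbourhoods of [5, §6], one omits the factors comparable to one.

Let $r_c,r_e$ be the distances to $c,e$, and put $\varrho=r_e/r_c$. For $\beta=(\beta_c,\beta_e)$, the weight
$$w_\beta=\prod_c r_c^{\beta_c}\prod_{e=[c,c']}\Big(\frac{r_e}{r_cr_{c'}}\Big)^{\beta_e}$$
is locally comparable to $r_c^{\beta_c}\varrho^{\beta_e}$, and $w_{\beta+\theta}\simeq r^\theta w_\beta$. Here $\rho_v\simeq r_c$ if $v$ is parallel to $e$, and $\rho_v\simeq r_e$ otherwise. Thus $\mathcal A_{w_\beta}$ is the class $\mathsf A_\beta$ of [5], defined by
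$$\|r_c^{\beta_c+|\alpha|}\varrho^{\beta_e+|\alpha_\perp|}\partial^\alpha u\|_{L^2}\le C^{|\alpha|+1}|\alpha|!,\tag{13}$$
where $\alpha_\perp$ counts derivatives transverse to $e$.

Take mixed Dirichlet–Neumann conditions, and let $\mathscr E_0$ be the set of edges of Dirichlet faces. We abbreviate the spaces $\mathsf B_\beta(\Omega;\mathscr C,\mathscr E_0)$ and $\mathsf J^m_\beta(\Omega;\mathscr C,\mathscr E_0)$ of [5] as follows.

- $\mathsf B_\beta$ is defined by (13), with the exponent of $\varrho$ replaced by its positive part when $e\notin\mathscr E_0$.
- $\mathsf J^m_\beta$ requires $r_c^{\beta_c+j}\varrho^{\beta_e+m}\nabla^ju\in L^2$ for $j\le m$, with $\beta_e+m$ replaced by $\beta_e+j$ when $e\in\mathscr E_0$.

**Corollary 10.** Let $u$ solve (2) with $g=0$ and variable coefficients $A\in\mathcal A^\infty$.

(i) Suppose all components of $\beta$ are at most $-1$, and $-2<\beta_e<-1$ for $e\notin\mathscr E_0$. Suppose every solution with right side in $L^2_{w_{\beta+2}}$ lies in $\mathsf J^2_\beta$. Then $f\in\mathsf B_{\beta+2}$ implies $u\in\mathsf B_\beta$.

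(ii) Let $\beta$ be arbitrary, and let $m\ge-\beta_e$ for $e\notin\mathscr E_0$. If $f\in\mathcal A_{r^{1-\kappa}}$ for some $\kappa>0$ and $u\in\mathsf J^m_\beta$, then $u\in\mathsf B_{\beta+\theta}$ for all $\theta>0$.

*Proof.* For any real $a$ and $L$ we have
$$\|r_c^a\varrho^b\phi\|_{L^2}\le C\big(\|r_c^{a+1}\varrho^{b+1}\nabla\phi\|_{L^2}+\|r_c^a\varrho^L\phi\|_{L^2}\big).\tag{14}$$
For $b>-1$ this is Hardy's inequality on cross-sections. If $\phi$ vanishes on a face adjacent to $e$, it holds for every $b$ without the last term, by the angular Poincaré inequality.

(i) Combining (14) with the three-dimensional Hardy inequality $\|\phi/r_c\|_{L^2}\le C\|\phi\|_{H^1}$ gives $\|\phi/w_{\beta+2}\|_{L^2}\le C\|\phi\|_{H^1}$ on $V$. Also by (14), $u\in\mathsf J^2_\beta$ implies $Du\in L^2_{w_{\beta+1}}$ and the bound for $\alpha=0$ in $\mathsf B_\beta$. So $w_{\beta+1}$ is regular.

Here $\mathsf B_{\beta+2}=\mathsf A_{\beta+2}$, so Theorem A(b) gives $\nabla u\in\mathsf A_{\beta+1}$. This contains the required bounds when $\alpha_\perp\ne0$. For derivatives purely along $e$, it gives the exponent $\beta_e+1\le0$, which suffices if $e\notin\mathscr E_0$. If $e\in\mathscr E_0$, these derivatives vanish on a face, and we apply (14).

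(ii) Put $b_j=\max(\beta_e+j,-\frac12)$ for $e\notin\mathscr E_0$, and $b_j=\beta_e+j$ otherwise. Downward induction from $j=m$, using (14), gives $r_c^{\beta_c+j}\varrho^{b_j}\nabla^ju\in L^2$ for $j\le m$.

By Theorems A(a) and B, $\nabla^ju\in\mathcal A_w$ with $w\simeq r_c^{\beta_c+\theta+j}\varrho^{b_j+\theta}$. Given $\alpha$, use this with $j=\min(|\alpha_\perp|,m)$. For $\theta\le\frac12$, the resulting exponent $b_j+\theta+|\alpha_\perp|-j$ of $\varrho$ is at most the one required in $\mathsf B_{\beta+\theta}$. Larger $\theta$ follow by inclusion. ∎

The second-order hypothesis in (i) is the conclusion of the Maz'ya–Rossmann theorem [13] on which [5, Theorem 7.8] rests. So for the Dirichlet problem, and whenever no two Neumann faces are adjacent, variable coefficients cost nothing in the weights.

Some constant-coefficient statements of [5] are not recovered exactly. At an edge between two Neumann faces we exclude $\beta_e=-1$, and for $\beta_e\le-2$ we rely on (ii), which loses an arbitrarily small $\theta$. The shift theorems of [5] also allow non-variational problems, which we do not treat.

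Theorem B likewise upgrades known finite-order results for fluids. For example, take no-slip conditions on a convex polyhedron and $f$ analytic on $\overline\Omega$. Then $(u,\pi)\in W^{2,p}\times W^{1,p}$ for some $p>2$ by [14]. Theorem C and Corollary 5 give $\nabla^2u,\nabla\pi\in\mathcal A_{r^{-\varepsilon}}$ for some $\varepsilon>0$.
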